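# Quasi-complete intersections by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avramov, Henriques and Şega determined the map $\pi_*(R)\to\pi_*(R/I)$ for a quasi-complete intersection ideal $I$ of a local ring $R$. We give a short proof of their theorem, valid in all characteristics. One linear change of variables shows that the minimal resolutions of the residue field over $R$ and over $R/I$ can be built from the same variables, apart from an explicit finite list in degrees one and two. The theorem is read off from that list.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring and $I\subseteq\mathfrak m$ an ideal. Let $\varphi\colon R\to S=R/I$ be the quotient map, let $E$ be the Koszul complex on a minimal generating set of $I$, and set $H=H_1(E)$. The ideal $I$ is *quasi-complete intersection* (q.c.i.) if $H$ is free over $S$ and the canonical map $\Lambda_SH\to H_*(E)$ is bijective.

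The algebra $\operatorname{Tor}^R(k,k)$ has divided powers. Let $\pi_*(R)$ be its space of indecomposables: the part of positive degree, modulo products of elements of positive degree and divided powers $f^{(n)}$ with $n\ge2$. In particular, $\pi_1(R)=\mathfrak m/\mathfrak m^2$.

The following is the central structure theorem of [AHS]. The results of that paper on Poincaré series and complete intersection defects are deduced from it.

**Theorem A** ([AHS, Theorem 5.3]). *If $I$ is q.c.i., then there is an exact sequence*
$$0\to H/\mathfrak mH\to\pi_2(R)\xrightarrow{\pi_2(\varphi)}\pi_2(S)\xrightarrow{\ \delta\ }I/\mathfrak mI\to\pi_1(R)\xrightarrow{\pi_1(\varphi)}\pi_1(S)\to0,$$
*and $\pi_n(\varphi)\colon\pi_n(R)\to\pi_n(S)$ is an isomorphism for every $n\ge3$.*

### Previous work

The case of an ideal generated by a regular element is classical [GL, 3.4.1].

The proof in [AHS] lifts a minimal resolution of $k$ over $S$ to a resolution over $R$, which in general is not minimal. It must then show that the complex of indecomposables of this resolution has homology $\pi_*(R)$. This takes four further results:

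1. a nilpotence theorem for divided powers in the homology of a partial resolution [Av77, 1.7];
2. a reduction of suitable algebra resolutions to minimal ones [GL, 3.2.1(iii) and its proof];
3. a lifting theorem for algebras with divided powers [GL, 1.8.6];
4. the uniqueness theorem for minimal algebra resolutions [GL, 1.9.5].

A second route, also described in [AHS], uses André–Quillen homology and theorems of Rodicio [Ro] and of Blanco, Majadas and Rodicio [BMR]. It gives the six-term sequence in general, but gives the isomorphisms for all $n\geq 3$ only when $\operatorname{char}k=0$.

Within the theory of minimal models, Briggs showed that bijectivity in degrees $n\ge3$ characterizes q.c.i. maps ([Br, Theorem 33], quoted here from [SW]). Pollitz and Şega [PS] extended the Poincaré series formulas of [AHS] to further modules, using the formula for $k$ as an input.

### What is new

We construct the two minimal resolutions simultaneously, together with an explicit map between them. None of the results 1–4 is needed. We also use no André–Quillen homology, minimal models or spectral sequences.

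The one substantial theorem we quote is that of Gulliksen and Schoeller, which concerns a single ring and identifies a basis of $\pi_*(R)$. The proof in [AHS] uses it too.

The new ingredient is the change of variables (2) below. It yields a more precise statement than Theorem A, recorded as Theorem B. Section 2 recalls standard facts, and Section 3 contains the whole proof. Sections 4 and 5 give short derivations of the depth formula, the Poincaré series formulas and the quasi-Gorenstein property, which are known results.

## 2. Standard facts

We write $A\langle T\mid\partial T=z\rangle$ for Tate's adjunction to a DG algebra $A$ of a variable killing a cycle $z$; see [Ta], [GL, Chapter 1] or [Av98, §6]. Variables of odd degree are exterior, and variables of even degree are divided power variables.

As a graded algebra, $R\langle\boldsymbol T\rangle$ is the exterior algebra on the span of the odd variables, tensored with the divided power algebra on the span of the even ones. We may therefore make any invertible $R$-linear change of the variables of a given degree.

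Every element $f$ of positive even degree has divided powers, and $\partial(f^{(n)})=\partial(f)f^{(n-1)}$. Algebra maps will be specified on variables and will preserve divided powers.

**(F1) Contractible pairs.** *For variables $p,q$ of degrees $1,2$, the inclusion and projection*
$$A\to A\langle p,q\mid\partial p=0,\ \partial q=p\rangle\to A$$
*are quasi-isomorphisms.*

Indeed, $\partial q^{(n)}=pq^{(n-1)}$, so $\mathbb Z\langle p,q\rangle$ is the direct sum of $\mathbb Z$ and a contractible complex. Now tensor with $A$.

**(F2) Killing corresponding cycles.** *For a cycle $z$ of $A$, a quasi-isomorphism of DG algebras $\alpha\colon A\to B$ extends, by $T\mapsto T$, to a quasi-isomorphism*
$$A\langle T\mid\partial T=z\rangle\to B\langle T\mid\partial T=\alpha(z)\rangle.$$

Indeed, filter both sides by the exponent of $T$. The map on each nonzero subquotient is a shift of $\alpha$, and the filtrations are finite in each degree. Apply the five lemma.

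**(F3) Acyclic closures.** An *acyclic closure* of $k$ over $R$ is built as follows. Start with the Koszul complex on a minimal generating set of $\mathfrak m$. Then, for $n=1,2,\dots$, adjoin variables of degree $n+1$ killing a minimal generating set of the $n$th homology of the algebra built so far.

*Every acyclic closure $X$ is a minimal free resolution of $k$.* This is the theorem of Gulliksen [Gu] and Schoeller [Sc]; see [Av98, 6.3.5]. Hence $\operatorname{Tor}^R(k,k)=X\otimes_Rk$, and *the variables of $X$ form a basis of $\pi_*(R)$.*

**(F4) The Tate complex.** Let $I$ be q.c.i., with minimal generators $a_1,\dots,a_c$, so that
$$E=R\langle v_1,\dots,v_c\mid\partial v_j=a_j\rangle.$$
Choose cycles $z_i=\sum_jb_{ij}v_j$, for $1\le i\le h$, whose classes form an $S$-basis of $H$. Then
$$F=E\langle w_1,\dots,w_h\mid\partial w_i=z_i\rangle$$
*is a free resolution of $S$ over $R$.*

This goes back to Tate [Ta]; see [BMR, Theorem 1]. For completeness, Section 5 includes the short proof.

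Since $\sum_jb_{ij}a_j=0$ and the $a_j$ are minimal generators, all $b_{ij}$ lie in $\mathfrak m$. Thus $\partial F\subseteq\mathfrak mF$.

## 3. Proof of Theorem A

From now on $I$ is q.c.i., and a bar denotes reduction modulo $I$. Different minimal generating sets of $I$ give isomorphic DG algebras $E$, so we are free to choose one.

### Coordinates

Choose minimal generators $g_1,\dots,g_e$ of $\mathfrak m$ such that $g_1,\dots,g_r$ lie in $I$ and give a basis of $(I+\mathfrak m^2)/\mathfrak m^2$. Put $a_j=g_j$ for $j\le r$, and extend these elements to minimal generators $a_1,\dots,a_c$ of $I$.

After subtracting combinations of $a_1,\dots,a_r$, we may assume that $a_j\in(g_{r+1},\dots,g_e)$ for $j>r$. By the choice of $g_1,\dots,g_r$, these $a_j$ then lie in $\mathfrak m^2$.

The algebras
$$K=R\langle x_1,\dots,x_e\mid\partial x_l=g_l\rangle,\qquad L=S\langle x_{r+1},\dots,x_e\mid\partial x_l=\bar g_l\rangle$$
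are the Koszul complexes on minimal generating sets of the maximal ideals of $R$ and $S$. Their homology modules are $k$-vector spaces.

Choose $y_j\in K_1$ with $\partial y_j=a_j$, taking $y_j=x_j$ for $j\le r$ and $y_j\in\sum_{l>r}Rx_l$ for $j>r$. With $b_{ij}$ as in (F4), the elements $\zeta_i=\sum_jb_{ij}y_j$ are cycles of $K$. The elements $\bar y_j$ with $j>r$ are cycles of $L$. Define
$$A=K\langle w'_1,\dots,w'_h\mid\partial w'_i=\zeta_i\rangle,\qquad B=L\langle u_{r+1},\dots,u_c\mid\partial u_j=\bar y_j\rangle.$$

Since $K$ is a bounded complex of free modules, (F4) gives a quasi-isomorphism
$$D:=K\otimes_RF\ \xrightarrow{\ \simeq\ }\ K\otimes_RS=\bar K.\tag{1}$$

### Step 1. A quasi-isomorphism $A\to B$

Each $y_j-v_j$ is a cycle of $D$. Set
$$C=D\langle u_1,\dots,u_c\mid\partial u_j=y_j-v_j\rangle.$$
Keep the variables $x_l$ and $u_j$, and replace $v_j$ and $w_i$ by
$$v'_j=y_j-v_j,\qquad w'_i=w_i+\sum_jb_{ij}u_j.\tag{2}$$
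This is an invertible linear change of variables, and
$$\partial v'_j=0,\qquad\partial u_j=v'_j,\qquad\partial w'_i=\sum_jb_{ij}v_j+\sum_jb_{ij}(y_j-v_j)=\zeta_i.$$
So $C$ is $A$ with the contractible pairs $(v'_j,u_j)$ adjoined. By (F1), the inclusion $A\to C$ is a quasi-isomorphism.

By (F2), the map (1) extends to a quasi-isomorphism
$$C\to\bar K\langle u_1,\dots,u_c\mid\partial u_j=\bar y_j\rangle.$$
In the target, $\partial x_j=0$ and $\partial u_j=x_j$ for $j\le r$. So the target is $B$ with the contractible pairs $(x_j,u_j)$, $j\le r$, adjoined. By (F1), its projection onto $B$ is a quasi-isomorphism.

The composite of these three maps is a quasi-isomorphism $\psi\colon A\to B$ extending $\varphi$. It satisfies
$$\psi(x_l)=0\ \ (l\le r),\qquad\psi(x_l)=x_l\ \ (l>r),\qquad\psi(w'_i)=\sum_{j>r}\bar b_{ij}u_j\in\mathfrak mB.\tag{3}$$

### Step 2. The classes killed in $A$ and in $B$ are independent

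**(a)** *The classes of $\bar y_{r+1},\dots,\bar y_c$ in $H_1(L)$ are linearly independent over $k$.*

Suppose that $\sum_{j>r}\bar\lambda_j\bar y_j$ is a boundary, where $\lambda_j\in R$. Then $\sum\lambda_jy_j\in\partial K_2+IK_1$. Applying $\partial$ gives $\sum\lambda_ja_j\in\mathfrak mI$, so every $\lambda_j$ lies in $\mathfrak m$.

**(b)** *The classes of $\zeta_1,\dots,\zeta_h$ in $H_1(K)$ are linearly independent over $k$.*

Suppose that $\sum\lambda_i\zeta_i$ is a boundary in $K$, where $\lambda_i\in R$. Each $\zeta_i-z_i=\sum_jb_{ij}v'_j$ is a boundary in $K\otimes_RE$, because $b_{ij}\in\mathfrak m=\partial K_1$ and $v'_j$ is a cycle. Hence $\sum\lambda_iz_i=\partial f$ for some $f\in(K\otimes_RE)_2$. Thus
$$\omega=\sum_i\lambda_iw_i-f$$
is a cycle of degree $2$ in $D$, and all its divided powers are cycles.

Take $n$ with $2n>e$. By (1) we have $H_{2n}(D)=0$, so
$$\omega^{(n)}\in\partial D\subseteq\mathfrak mD.$$
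The coefficient of the basis element $w_i^{(n)}$ in $\omega^{(n)}$ is $\lambda_i^n$, as one sees by setting all other variables equal to zero. Therefore every $\lambda_i$ lies in $\mathfrak m$.

### Step 3. Kill the remaining homology on both sides at once

We have
$$H_1(A)=H_1(K)\Big/\sum_ik[\zeta_i],\qquad H_1(B)=H_1(L)\Big/\sum_{j>r}k[\bar y_j],$$
and $\psi$ identifies these two spaces.

Adjoin to $A$ a set $\boldsymbol T_2$ of variables of degree $2$ killing a basis of $H_1(A)$. Adjoin the same variables to $B$, killing the images of those cycles under $\psi$.

By Step 2, the boundaries of the $w'_i$ and of $\boldsymbol T_2$ together give a basis of $H_1(K)$. Likewise, the boundaries of the $u_j$, $j>r$, and of $\boldsymbol T_2$ give a basis of $H_1(L)$. So $A\langle\boldsymbol T_2\rangle$ and $B\langle\boldsymbol T_2\rangle$ are the second stages of acyclic closures of $k$ over $R$ and over $S$. By (F2), $\psi$ extends to a quasi-isomorphism between them.

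Continue by induction on $n\ge2$. The quasi-isomorphism $A\langle\boldsymbol T_{\le n}\rangle\to B\langle\boldsymbol T_{\le n}\rangle$ carries a minimal generating set of $H_n$ to a minimal generating set of $H_n$. Kill both sets with the same variables $\boldsymbol T_{n+1}$, and extend the quasi-isomorphism by (F2). Taking unions proves the following.

**Theorem B.** *There are acyclic closures of $k$ over $R$ and over $S$ of the form*
$$X=R\langle x_1,\dots,x_e,\ w'_1,\dots,w'_h,\ \boldsymbol T\rangle,$$
$$Y=S\langle x_{r+1},\dots,x_e,\ u_{r+1},\dots,u_c,\ \boldsymbol T\rangle,$$
*with the same set $\boldsymbol T$ of variables of degrees $\ge2$. The map $\varphi$ extends to a morphism $X\to Y$ of DG algebras with divided powers that satisfies (3) and fixes every variable in $\boldsymbol T$.*

### Step 4. Read off the result

The map $X\to Y$ lifts the identity of $k$, so it induces $\operatorname{Tor}^\varphi(k,k)$. By (F3) we have the following bases.

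| degree | basis of $\pi_n(R)$ | basis of $\pi_n(S)$ |
|---|---|---|
| $n=1$ | $x_1,\dots,x_e$ | $x_{r+1},\dots,x_e$ |
| $n=2$ | $w'_1,\dots,w'_h,\ \boldsymbol T_2$ | $u_{r+1},\dots,u_c,\ \boldsymbol T_2$ |
| $n\ge3$ | $\boldsymbol T_n$ | $\boldsymbol T_n$ |

By Theorem B, the map $\pi_*(\varphi)$ sends $x_1,\dots,x_r$ and all $w'_i$ to zero, and fixes the other basis elements. In particular, it is bijective in degrees $n\ge3$.

The remaining maps of the six-term sequence are as follows.

- The map $H/\mathfrak mH\to\pi_2(R)$ sends $[z_i]$ to $w'_i$.
- The map $\delta$ sends $u_j$ to $[a_j]$ and sends $\boldsymbol T_2$ to zero.
- The map $I/\mathfrak mI\to\pi_1(R)=\mathfrak m/\mathfrak m^2$ is induced by inclusion. It sends $[a_j]$ to $x_j$ for $j\le r$, and to zero for $j>r$.

Exactness is now visible on the bases. This proves Theorem A. ∎

**Remark 1 (the maps are the natural ones).** Identify $\pi_2(R)$ with $H_1(K)$, and $\pi_2(S)$ with $H_1(L)$, by sending each variable to the class of its boundary. Then $H/\mathfrak mH\to\pi_2(R)$ is induced by the comparison map $E\to K$, $v_j\mapsto y_j$. The map $\delta$ becomes
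$$\Big[\sum_{l>r}\bar\mu_lx_l\Big]\longmapsto\sum_{l>r}\mu_lg_l+\mathfrak mI.$$
Indeed, this formula is well defined by the computation in Step 2(a), and it sends $[\bar y_j]$ to $[a_j]$. A cycle $\sum_{l\le e}\mu_lx_l$ of $K$ has all $\mu_l\in\mathfrak m$, so $\sum_{l>r}\mu_lg_l=-\sum_{l\le r}\mu_lg_l$ lies in $\mathfrak mI$. Hence the formula sends $\boldsymbol T_2$ to zero.

**Remark 2 (origin of the ideas).** The algebra $B$ is modelled on Tate's resolution of the residue field of a complete intersection [Ta, Theorem 4]. The idea of taking divided powers of a cycle to detect a unit coefficient, used in Step 2(b), is taken from [AHS]; compare [Av77]. Here it is applied in $K\otimes_RF$. That algebra has bounded homology, which is why no nilpotence theorem is needed.

## 4. Depth and Poincaré series

The Poincaré series formula of [AHS] needs the depth formula, which is obtained there from the quasi-Gorenstein property. The substitution $v'_j=y_j-v_j$ gives it directly. The argument is of Auslander–Buchsbaum type; compare [GJT].

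**Proposition C** ([GS], [AHS, (4.1.1)]). *One has $\operatorname{depth}R-\operatorname{depth}S=c-h=\operatorname{grade}_RS$.*

*Proof.* Write $\sup M$ for the top degree in which a complex $M$ has nonzero homology. Depth sensitivity of Koszul complexes [BH, 1.6.17] gives
$$\sup K=e-\operatorname{depth}R,\qquad\sup\bar K=e-\operatorname{depth}S,\qquad h=\sup E=c-\operatorname{grade}_RS.$$

We compute $\sup(K\otimes_RE)$ in two ways. First, $K\otimes_RE=K\langle v'_1,\dots,v'_c\mid\partial v'_j=0\rangle$, so it equals $\sup K+c$.

Second, the truncations of $E$ form a finite filtration whose subquotients are quasi-isomorphic to the complexes $\Sigma^qH_q(E)$. The module $H_q(E)$ is $S$-free, equals $S$ for $q=h$, and vanishes for $q>h$. After tensoring with $K$, the subquotients with $q<h$ have homology only in degrees below $\sup\bar K+h$. The subquotient with $q=h$ has its top homology in exactly that degree. The long exact sequences give $\sup(K\otimes_RE)=\sup\bar K+h$.

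Equating the two values proves the claim. ∎

For a finite $R$-module $N$, write $P^R_N(t)=\sum_n\dim_k\operatorname{Tor}^R_n(k,N)\,t^n$.

**Corollary D** ([AHS, Theorems 6.1 and 6.2]). *The equality*
$$P^S_N(t)\,\frac{(1-t)^{\operatorname{edim}S}}{(1-t^2)^{\operatorname{depth}S}}=P^R_N(t)\,\frac{(1-t)^{\operatorname{edim}R}}{(1-t^2)^{\operatorname{depth}R}}$$
*holds for $N=k$. If $I\cap\mathfrak m^2\subseteq\mathfrak mI$, it holds for every finite $S$-module $N$.*

*Proof.* Let $G(t)$ be the Hilbert series of $k\langle\boldsymbol T\rangle$. Counting monomials in $X$ and $Y$ gives
$$(1-t)^eP^R_k(t)=(1-t^2)^{e-h}G(t),\qquad(1-t)^{e-r}P^S_k(t)=(1-t^2)^{e-c}G(t).$$
Proposition C now gives the case $N=k$.

If $I\cap\mathfrak m^2\subseteq\mathfrak mI$, then $r=c$, so $\operatorname{Tor}^\varphi(k,k)$ is surjective by Theorem B. By Levin's theorem [Le, 1.1], this surjectivity implies $P^R_N=P^S_NP^R_S$ for every finite $S$-module $N$. As in [AHS], the formula for $N$ then follows from the formula for $k$. ∎

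## 5. The Tate complex and the quasi-Gorenstein property

This section does not depend on Sections 3 and 4. We prove (F4) by a module version of Tate's argument in [Ta]. The same lemma also gives the quasi-Gorenstein property, replacing the spectral sequence computation in [AHS].

**Lemma E.** *Let $z$ be a cycle of degree $1$ in a DG algebra $U$, and let $M$ be a DG $U$-module. Suppose that multiplication by $z$ on $H_*(M)$ has kernel equal to its image. Then the inclusion of $M$ into $M'=U\langle w\mid\partial w=z\rangle\otimes_UM$ induces an isomorphism*
$$H_*(M)/zH_*(M)\cong H_*(M').$$

*Proof.* For $m=\sum_{i=0}^nw^{(i)}m_i$ with $m_i\in M$, we have
$$\partial m=\sum_iw^{(i)}(\partial m_i+zm_{i+1}),\qquad\text{where }m_{n+1}=0.$$
Suppose that either $\partial m=0$ and $n\ge1$, or $\partial m\in M$ and $n\ge2$. In both cases $\partial m_n=0$ and $zm_n=-\partial m_{n-1}$. By hypothesis, $m_n=zp+\partial q$ for some $p,q\in M$ with $\partial p=0$. Subtracting $\partial(w^{(n+1)}p+w^{(n)}q)$ from $m$ lowers $n$ and leaves $\partial m$ unchanged.

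It follows that every cycle of $M'$ is homologous to a cycle of $M$. It also follows that the elements of $M$ that bound in $M'$ are exactly those of the form $\partial m_0+zm_1$ with $\partial m_1=0$. ∎

Write $\Lambda=H_*(E)=\Lambda_S(z_1,\dots,z_h)$. Let $M$ be a DG $E$-module and $N$ a graded $S$-module. Then
$$H_*(M)\cong\Lambda\otimes_SN\ \text{ as }\Lambda\text{-modules}\quad\Longrightarrow\quad H_*(F\otimes_EM)\cong N.\tag{4}$$
To see this, apply Lemma E to $z_1,\dots,z_h$ in turn. After $i$ steps the homology is $\Lambda_S(z_{i+1},\dots,z_h)\otimes_SN$, on which multiplication by $z_{i+1}$ has kernel equal to its image.

Taking $M=E$ and $N=S$ in (4) proves (F4).

**Proposition F** ([GS], [AHS, Theorem 2.5(4)]). *One has $\operatorname{Ext}^{c-h}_R(S,R)\cong S$, and $\operatorname{Ext}^n_R(S,R)=0$ for $n\ne c-h$.*

*Proof.* Let $J$ be the injective hull of $k$, and write $(-)^*=\operatorname{Hom}_R(-,J)$. Self-duality of exterior algebras gives $\operatorname{Hom}_R(E,R)\cong\Sigma^{-c}E$ as DG $E$-modules, and $\operatorname{Hom}_S(\Lambda,S)\cong\Sigma^{-h}\Lambda$ as $\Lambda$-modules. Hence
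$$H_*(E\otimes_RJ)\cong\Sigma^cH_*(E^*)\cong\Sigma^c\Lambda^*\cong\Lambda\otimes_S\Sigma^{c-h}S^*.$$
By (4), $H_*(F\otimes_RJ)\cong\Sigma^{c-h}S^*$.

On the other hand, $F\otimes_RJ\cong\operatorname{Hom}_R(F,R)^*$, so $H_n(F\otimes_RJ)\cong\operatorname{Ext}^n_R(S,R)^*$. The Matlis dual of a finite module determines its annihilator and its minimal number of generators. Thus $\operatorname{Ext}^n_R(S,R)$ is zero for $n\ne c-h$, and is cyclic with annihilator $I$ for $n=c-h$. ∎
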